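# A Magill theorem for the one-point metrizable extensions of an arbitrary metrizable space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal E(X)$ be the poset of one-point metrizable extensions of a metrizable space $X$, and let $X^*=\beta X\setminus X$. We prove in ZFC, for arbitrary metrizable spaces, that every order-isomorphism $\mathcal E(X)\to\mathcal E(Y)$ is induced by a unique homeomorphism $X^*\to Y^*$, and we determine which homeomorphisms arise. We construct a subspace of $X^*$ that is a complete invariant of $\mathcal E(X)$, answering a question of Koushesh. We show that $X^*$ itself is a complete invariant if and only if $\omega^*$ and $\omega_1^*$ are not homeomorphic. We also answer a second question of Koushesh and refute both directions of a conjecture of his.

## 1. Introduction

All spaces are Tychonoff. The cardinals $\omega$ and $\omega_1$ carry the discrete topology. For $A\subseteq X$, we write $\overline A$ for the closure of $A$ in $\beta X$ and put $A^*=\overline A\setminus X$. Let $\mathcal U(X)$ be the lattice of zero-sets of $\beta X$ that miss $X$, and let
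$$\rho X=\bigcup\mathcal U(X)=\beta X\setminus\upsilon X .$$

For a non-compact metrizable $X$, let $\mathcal E(X)$ be the set of metrizable extensions $E=X\cup\{\infty\}$, up to equivalence. Put $E_1\ge E_2$ if some continuous map $E_1\to E_2$ fixes $X$ pointwise. Define
$$\lambda(E)=\bigcap\{\overline{V\cap X}: V\text{ is a neighbourhood of }\infty\text{ in }E\}.$$

### Previous results

Magill [Ma] proved that the lattice of compactifications of a locally compact space $X$ determines, and is determined by, $X^*$. Henriksen, Janos and Woods [HJW] proved the same for $\mathcal E(X)$ when $X$ is locally compact and **separable**. In that case the image of $\lambda$ consists of all non-empty zero-sets of $X^*$.

Koushesh [K1, Theorem 2.2] proved that the image of $\lambda$ is $\mathcal U(X)\setminus\{\emptyset\}$ for every locally compact metrizable $X$. He later extended this to first-countable one-point extensions of Tychonoff spaces [K2, K3]. This description refers to $\beta X$, and it leaves open how $\mathcal E(X)$ is related to the space $X^*$.

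The known results on that relation in the non-separable case concern the smaller space $\sigma X\setminus X$, where $\sigma X=\bigcup\{\overline H: H\subseteq X\text{ is }\sigma\text{-compact}\}$.

- Under CH, if $X$ is locally compact and zero-dimensional, then $\mathcal E(X)$ determines $\sigma X\setminus X$ [K1, §7].
- For locally compact paracompact $X$, the space $\sigma X\setminus X$ is a complete invariant of the poset of first-countable, *locally $\sigma$-compact* one-point extensions [K4].

For the full poset, Koushesh posed three problems. I know of no earlier solution to any of them.

- **[K1, Question 7.1].** For locally compact non-separable metrizable $X$, is there a subspace of $X^*$, in particular $X^*$ itself, whose topology determines and is determined by the order structure of $\mathcal E(X)$?
- **[K1, Question 7.2].** Let $X,Y$ be zero-dimensional spaces of this kind, and let $\mathcal E_K$ denote the subposet of locally compact extensions. Does every isomorphism $\mathcal E_K(X)\to\mathcal E_K(Y)$ extend to an isomorphism $\mathcal E(X)\to\mathcal E(Y)$? Are the latter posets at least isomorphic?
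- **[K3, Conjecture].** For locally compact $X$ and $Y$, the posets $\mathcal U(X)$ and $\mathcal U(Y)$ are isomorphic if and only if $\operatorname{cl}_{\beta X}\rho X$ and $\operatorname{cl}_{\beta Y}\rho Y$ are homeomorphic.

### New results

A homeomorphism $h:X^*\to Y^*$ *induces* a map $\Phi:\mathcal E(X)\to\mathcal E(Y)$ if $\lambda(\Phi(E))=h[\lambda(E)]$ for all $E$.

Let $X^\sigma$ be the union of those members of $\mathcal U(X)$ that are open in $X^*$. For locally compact metrizable $X$ this is $\sigma X\setminus X$ (see Section 2). Let $S(X)$ be the set of points $p\in X^*\setminus X^\sigma$ such that:

- $p$ has a compact neighbourhood in $X^*$;
- $p$ is a weak P-point of $X^*$, that is, it is not an accumulation point of any countable subset of $X^*$;
- $X^*\setminus\{p\}$ is $C^*$-embedded in $X^*$.

Put $T(X)=X^*\setminus S(X)$.

**Theorem A.** *Let $X$ and $Y$ be arbitrary non-compact metrizable spaces.*

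1. *Every order-isomorphism $\mathcal E(X)\to\mathcal E(Y)$ is induced by a unique homeomorphism $X^*\to Y^*$.*
2. *A homeomorphism $h:X^*\to Y^*$ induces an order-isomorphism if and only if $h[X^\sigma]=Y^\sigma$. This is automatic if $X$ and $Y$ have only countably many isolated points.*
3. *$\mathcal E(X)$ and $\mathcal E(Y)$ are order-isomorphic if and only if $T(X)$ and $T(Y)$ are homeomorphic.*

Thus Question 7.1 has a positive answer in ZFC, even without local compactness. The next theorem says exactly when $X^*$ itself will do.

**Theorem B.** *The following statements are equivalent in ZFC.*

- *(a) $\omega^*$ and $\omega_1^*$ are not homeomorphic.*
- *(b) For all non-compact metrizable $X,Y$, every homeomorphism $X^*\to Y^*$ induces an order-isomorphism $\mathcal E(X)\to\mathcal E(Y)$.*
- *(c) For all non-compact metrizable $X,Y$: $\mathcal E(X)\cong\mathcal E(Y)$ if and only if $X^*\cong Y^*$.*
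- *(d) Statement (c) holds for locally compact non-separable metrizable spaces.*

Statement (a) holds if $2^{\aleph_0}<2^{\aleph_1}$, and also if the dominating number $\mathfrak d$ exceeds $\aleph_1$ [CDHV]. So it holds under CH and under Martin's Axiom. Whether ZFC proves (a) is the *Katowice problem* [CDHV, HvM], which we do not decide.

Both theorems rest on a description of the image of $\lambda$ inside $X^*$. Call $Z\subseteq X^*$ **admissible** if:

- (i) $Z$ is compact and has a countable base of neighbourhoods in $X^*$;
- (ii) for every zero-set $Z'$ of $Z$ and every compact $K\subseteq X^*$, the set $K\setminus Z'$ is $C^*$-embedded in $K$.

Admissibility depends only on the topology of $X^*$.

**Theorem C.** *Let $X$ be a non-compact metrizable space. A non-empty $Z\subseteq X^*$ is in the image of $\lambda$ if and only if it is admissible and*

- *(iii) $Z$ contains no set $D^*$ with $D$ an uncountable clopen discrete subset of $X$.*

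*If $\omega^*\not\cong\omega_1^*$, then (iii) can be replaced by*

- *(iii′) $Z$ contains no open subset of $X^*$ homeomorphic to $\omega_1^*$.*

Theorem B also needs the following reduction.

**Theorem D.** *If $\omega_1^*\cong M^*$ for some separable metrizable space $M$, then $\omega_1^*\cong\omega^*$.*

In Section 7 we answer Question 7.2 negatively, its first part in ZFC and its second part under CH. We also refute both implications of the conjecture in ZFC. Theorem 3.2 gives a correct substitute for one implication, valid for all Tychonoff spaces.

## 2. Preliminaries

We use standard facts from [GJ]. If $F$ is closed in a metrizable $X$, then $\overline F=\beta F$, and disjoint closed sets have disjoint closures in $\beta X$. If $p\in\upsilon X$ lies in $\overline{F_n}$ for countably many zero-sets $F_n$ of $X$, then $\bigcap_nF_n\neq\emptyset$. By Tietze's theorem, a zero-set of a member of $\mathcal U(X)$ belongs to $\mathcal U(X)$.

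For $R\subseteq W$, a function $g:R\to[0,1]$ and $q\in W$, let $\operatorname{osc}(g,q)$ be the infimum of $\operatorname{diam}g[V\cap R]$ over neighbourhoods $V$ of $q$, where $\operatorname{diam}\emptyset=0$. The sets $\{q:\operatorname{osc}(g,q)\ge\varepsilon\}$ are closed. If $R$ is dense, then $g$ extends continuously to $W$ exactly when its oscillation vanishes everywhere.

The first proposition is essentially known [HJW, K1, K2].

**Proposition 2.1.** *For non-compact metrizable $X$, the map $\lambda$ is an order-anti-isomorphism of $\mathcal E(X)$ onto $\mathcal U(X)\setminus\{\emptyset\}$.*

*Proof.* Give $E$ a metric bounded by $1$, and let $f_E\in C(\beta X)$ extend the distance to $\infty$. Then $\lambda(E)=Z(f_E)$, a non-empty member of $\mathcal U(X)$.

A continuous map $E_1\to E_2$ fixing $X$ must send $\infty$ to $\infty$. So $E_1\ge E_2$ if and only if, for every $\varepsilon>0$, there is $\delta>0$ such that $f_{E_1}<\delta$ implies $f_{E_2}<\varepsilon$ on $X$. By compactness this means $Z(f_{E_1})\subseteq Z(f_{E_2})$.

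Finally, let $\emptyset\ne Z(f)\in\mathcal U(X)$ with $f\ge0$, and let $d$ be a compatible metric on $X$. Put
$$d'(x,y)=\min\{d(x,y)+|f(x)-f(y)|,\ f(x)+f(y)\},\qquad d'(x,\infty)=f(x).$$
This metric defines an extension $E$ with $\lambda(E)=Z(f)$. ∎

A *discrete sequence* in $X$ means a countably infinite closed discrete subset of $X$.

**Lemma 2.2.** *Let $X$ be metrizable.*

- *(a) If $D$ is a discrete sequence, then $D^*\subseteq\rho X$.*
- *(b) If $F\subseteq X$ is closed, then every non-empty $G_\delta$-subset of $F^*$ contains $D^*$ for some discrete sequence $D\subseteq F$.*
- *(c) If $D$ is uncountable, closed and discrete, then no member of $\mathcal U(X)$ contains $D^*$.*
- *(d) If $V\in\mathcal U(X)$ is open in $X^*$, then $V=M^*$ for some closed $\sigma$-compact $M\subseteq X$.*

*Proof.* (a) Extend a bijection $D\to\omega$ to a continuous $\varphi:X\to[0,\infty)$. The extension of $1/(1+\varphi)$ to $\beta X$ vanishes on $D^*$.

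(b) We may assume $F=X$. Let $p$ lie in the given $G_\delta$-set. Choose a continuous $f\ge0$ on $\beta X$ such that $f(p)=0$ and $Z(f)\cap X^*$ is contained in that set. If $Z(f)\cap X$ is not compact, take $D$ inside it. If it is compact, add to $f$ a non-negative function that equals $1$ on it and vanishes at $p$. Now $f$ is positive on $X$ with infimum $0$, and we take $D=\{x_n:n<\omega\}$ with $f(x_n)\to0$.

(c) A continuous function on $\beta X$ that is positive on $X$ is bounded away from $0$ on an infinite subset of $D$.

(d) Write $V=Z(f)=O\cap X^*$, with $f\ge 0$ and $O$ open in $\beta X$. Choose $\delta>0$ with $\{f\le\delta\}\subseteq O$, and let $M=X\cap\{f\le\delta\}$. Then $V\subseteq\{f<\delta\}\subseteq\overline M\subseteq O$. So $M^*=V$, and $M=\overline M\setminus Z(f)$ is $\sigma$-compact. ∎

If $X$ is also locally compact, every $\sigma$-compact subset lies in a clopen $\sigma$-compact set $M$, and $M^*$ is an open member of $\mathcal U(X)$. Together with (d), this gives $X^\sigma=\sigma X\setminus X$.

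**Lemma 2.3.** *Let $X$ be metrizable. If $R$ is $C^*$-embedded in $X^*$ and meets every non-empty $G_\delta$-subset of $X^*$, then $\upsilon R=X^*$.*

*Proof.* Points of $X$ have countable character in $\beta X$. So $X^*=\bigcap_{x\in X}(\beta X\setminus\{x\})$ is an intersection of $\sigma$-compact spaces, and hence is realcompact. The set $R$ is dense, and it is $C$-embedded by [GJ, 1.18], since no non-empty zero-set misses it. ∎

In particular, a homeomorphism between two such subspaces of $X^*$ and $Y^*$ extends uniquely to a homeomorphism $X^*\to Y^*$.

## 3. The order determines the remainder

**Lemma 3.1.** *Let $X$ be Tychonoff. If $g:\rho X\to[0,1]$ is continuous on each member of $\mathcal U(X)$, then $g$ is continuous.*

*Proof.* Let $p\in Z(f)\in\mathcal U(X)$, where $0\le f\le1$. Extend $g|Z(f)$ to $\varphi\in C(\beta X)$. It suffices to show that for every $\varepsilon>0$ there is $n$ such that $|g-\varphi|<\varepsilon$ on $\rho X\cap\{f<1/n\}$.

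Suppose not. Then there are $p_n\in\rho X$ with $f(p_n)<1/n$ and $|g(p_n)-\varphi(p_n)|\ge\varepsilon$. Choose a continuous $f_n:\beta X\to[0,1]$ that is positive on $X$, vanishes at $p_n$, and equals $1$ on $\{f\ge1/n\}$. (Take the maximum of a function witnessing $p_n\in\rho X$ and an Urysohn function.)

Put $f'=f\cdot\inf_nf_n$. This function agrees with $f\cdot\min_{n\le N}f_n$ on $\{f\ge1/N\}$ and differs from it by at most $1/N$ elsewhere. Hence $f'$ is continuous and positive on $X$.

Thus $Z(f')\in\mathcal U(X)$, and it contains every $p_n$. A cluster point $q$ of $(p_n)$ lies in $Z(f)$, so $g(q)=\varphi(q)$. But continuity of $g$ on $Z(f')$ gives $|g(q)-\varphi(q)|\ge\varepsilon$, a contradiction. ∎

**Theorem 3.2.** *Let $X,Y$ be Tychonoff and let $\Phi:\mathcal U(X)\to\mathcal U(Y)$ be an order-isomorphism. There is a unique bijection $h:\rho X\to\rho Y$ with $h[Z]=\Phi(Z)$ for all $Z$, and it is a homeomorphism.*

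*Proof.* By compactness, every proper filter in $\mathcal U(X)$ is contained in $\mathcal F_p=\{Z:p\in Z\}$ for some $p\in\rho X$. These filters are pairwise incomparable, so they are exactly the maximal proper filters. The equation $\Phi[\mathcal F_p]=\mathcal F_{h(p)}$ therefore defines the unique bijection with $h[Z]=\Phi(Z)$.

The zero-sets of $Z\in\mathcal U(X)$ are exactly the members of $\mathcal U(X)$ below $Z$. Hence $h|Z$ is a homeomorphism onto $\Phi(Z)$. By Lemma 3.1, $g\circ h$ is continuous for every continuous $g:\rho Y\to[0,1]$. So $h$ is continuous, and by symmetry so is $h^{-1}$. ∎

If $X$ is realcompact, then $\rho X=X^*$. The next theorem removes the need for any assumption about measurable cardinals.

**Theorem 3.3.** *For every metrizable $X$ we have $\upsilon(\rho X)=X^*$.*

*Proof.* By Lemmas 2.2 and 2.3, it suffices to show that $\rho X$ is $C^*$-embedded in $X^*$. Let $g:\rho X\to[0,1]$ be continuous, let $p\in\upsilon X\setminus X$, and let $\varepsilon>0$. We show that $\operatorname{osc}(g,p)\le2\varepsilon$. The set
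$$K=\{q\in\beta X:\operatorname{osc}(g,q)\ge\varepsilon\}$$
is a compact subset of $\upsilon X$.

*Step 1: a discrete family near $p$.* By Stone's theorem, $X$ has an open cover $\bigcup_n\mathcal V_n$ such that each $\mathcal V_n$ is discrete and $p\notin\overline V$ for every member $V$. Choose $c_n\in C(\beta X)$ whose cozero-set meets $X$ in $\bigcup\mathcal V_n$. The zero-set $\bigcap_nZ(c_n)$ misses $X$, so $c_n(p)\ne0$ for some $n$.

Let $(F_i)_{i\in I}$ be the closures in $X$ of the members of this $\mathcal V_n$, and write $F(J)=\bigcup_{i\in J}F_i$. Then $\overline{F(I)}$ is a neighbourhood of $p$ in $\beta X$, and each $\overline{F(J)}$ is clopen in it.

For $q\in\overline{F(I)}$, let $\pi(q)=\{J\subseteq I:q\in\overline{F(J)}\}$. This defines a continuous map into $\beta I$, and $\pi(q)$ is countably complete whenever $q\in\upsilon X$. In particular, $u=\pi(p)$ is countably complete and non-principal.

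*Step 2: avoiding $K$.* The compact set $C=\pi[K\cap\overline{F(I)}]$ is finite. Otherwise it contains ultrafilters $u_n$ with pairwise disjoint members $J_n\in u_n$. A cluster point of $(u_n)$ then lies in $C$ and contains every $\bigcup_{m\ge n}J_m$, contradicting countable completeness.

Choose $J\in u$ that belongs to no member of $C\setminus\{u\}$ and has the least cardinality $\mu$ among all members of $u$. Identify $J$ with $\mu$. For $\alpha<\mu$, the segment $[0,\alpha)$ belongs neither to $u$ nor to any other member of $C$. Hence the compact set $L_\alpha=\overline{F([0,\alpha))}$ misses $K$.

Cover $L_\alpha$ by finitely many open sets on each of which $g$ varies by less than $\varepsilon$. A partition of unity and Tietze's theorem give a continuous $\varphi_\alpha:\beta X\to[0,1]$ with
$$|\varphi_\alpha-g|\le\varepsilon\quad\text{on }L_\alpha\cap\rho X.$$

*Step 3: gluing.* For $x\in F(J)$ let $\varphi(x)=\lim_{\alpha\to u}\varphi_\alpha(x)$. By countable completeness, $\{\alpha:\varphi_\alpha(x)=\varphi(x)\}\in u$. So for every countable $A\subseteq F(J)$ there is $\alpha$ such that
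$$A\subseteq F([0,\alpha))\quad\text{and}\quad\varphi|A=\varphi_\alpha|A.$$

Applying this to convergent sequences shows that $\varphi$ is continuous, so it extends to $\overline{F(J)}$. Applying it to a discrete sequence $D\subseteq F(J)$ shows that $|\varphi-g|\le\varepsilon$ on $D^*$. By Lemma 2.2(a),(b), the same inequality holds on $\overline{F(J)}\cap\rho X$. Since $\overline{F(J)}$ is a neighbourhood of $p$, we get $\operatorname{osc}(g,p)\le2\varepsilon$. ∎

**Proof of Theorem A(1).** By Proposition 2.1, the given isomorphism corresponds to an isomorphism $\mathcal U(X)\to\mathcal U(Y)$. Theorem 3.2 gives a unique homeomorphism $\rho X\to\rho Y$ inducing it. By Theorem 3.3 this extends uniquely to a homeomorphism $X^*\to Y^*$. ∎

## 4. Recognizing the image of $\lambda$ inside $X^*$

**Proof of the first assertion of Theorem C.**

*Necessity.* Let $Z\in\mathcal U(X)$. Condition (i) is clear, and (iii) follows from Lemma 2.2(c).

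For (ii), note that $Z'\in\mathcal U(X)$. The space $\beta X\setminus Z'$ is $\sigma$-compact, hence normal, and $K\setminus Z'$ is closed in it. So a bounded continuous function on $K\setminus Z'$ extends boundedly to $\beta X\setminus Z'$. It then extends to $\beta X$, because $X\subseteq\beta X\setminus Z'$.

*Sufficiency.* Assume (i)–(iii). Choose open sets $O_n\subseteq\beta X$ whose traces on $X^*$ form a neighbourhood base at $Z$. Choose a continuous $f:\beta X\to[0,1]$ with $Z\subseteq Z(f)\subseteq\bigcap_nO_n$.

Let $B$ be the closure of $X^*$ in $\beta X$. We claim that $Z(f)\cap B=Z$. Given $q\in B\setminus Z$, take a closed neighbourhood $N$ of $Z$ in $\beta X$ that omits $q$. For some $n$ we have $O_n\cap X^*\subseteq N$, and hence $O_n\cap B\subseteq N$. So $q\notin Z(f)$, which proves the claim.

Thus the closed subset $A=Z(f)\cap X$ of $X$ lies in $\beta X\setminus B$, an open subset of $\beta X$ contained in $X$. Therefore $A$ is locally compact. If $A$ is separable, it is $\sigma$-compact. Then $Z=Z(f)\setminus A$ is a closed $G_\delta$-set of $\beta X$, so $Z\in\mathcal U(X)$, as required.

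Suppose that $A$ is not separable. Fix a compatible metric $d\le 1$ on $X$. For some $\varepsilon>0$, the set $A$ contains uncountably many points at mutual distances greater than $\varepsilon$. By (iii), only countably many of them are isolated in $X$. So we can choose among them distinct non-isolated points $x_\alpha$, $\alpha<\omega_1$.

For each $\alpha$, choose distinct points $x_{\alpha,n}\ne x_\alpha$ within $\varepsilon/3$ of $x_\alpha$ and converging to it. Put $C_\alpha=\{x_\alpha\}\cup\{x_{\alpha,n}:n<\omega\}$. The set $C=\bigoplus_\alpha C_\alpha$ is closed in $X$ and locally compact, so $K=C^*$ is compact.

Let $f'\in C(\beta X)$ extend
$$x\mapsto\max\{f(x),\ \inf_\alpha d(x,x_\alpha)\}.$$
Then $Z'=Z(f')\cap X^*$ is a zero-set of $Z$. Define $k(x_\alpha)=0$ and $k(x_{\alpha,n})=(-1)^nf'(x_{\alpha,n})$. This function is continuous on $C$, so it extends to $\overline C$, where $|k|=f'$.

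The function $k/f'$ is bounded and continuous on $K\setminus Z'$. By (ii) and Tietze's theorem it extends to some $\psi\in C(\overline C)$. Then $\psi f'-k$ vanishes on all of $C^*$. So each set $\{|\psi f'-k|\ge1/m\}$ is a compact subset of $C$ and meets only finitely many $C_\alpha$.

Hence $\psi f'=k$ on some $C_\alpha$. This gives $\psi(x_{\alpha,n})=(-1)^n$ for all $n$, contradicting continuity at $x_\alpha$. ∎

**Corollary 4.1.** *Let $X,Y$ be metrizable, and let $h:X^*\to Y^*$ be a homeomorphism that does not carry $\mathcal U(X)$ into $\mathcal U(Y)$. Then $Y$ has a clopen discrete subset $D$ of size $\aleph_1$ such that $h^{-1}[D^*]$ is open in $X^*$ and belongs to $\mathcal U(X)$. In particular, $h^{-1}[D^*]\subseteq X^\sigma$.*

*Proof.* Take $Z\in\mathcal U(X)$ with $h[Z]\notin\mathcal U(Y)$. The set $h[Z]$ is admissible, so it fails (iii). Thus it contains $D^*$ for a clopen discrete $D$ of size $\aleph_1$. The set $h^{-1}[D^*]$ is compact, open in $X^*$ and contained in $Z$, so it is a zero-set of $Z$. ∎

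We also record the following fact.

> (†) If $D\subseteq Y$ is clopen, discrete and of size $\aleph_1$, then no uniform ultrafilter on $D$ belongs to $Y^\sigma$.

Indeed, every neighbourhood in $Y^*$ of such an ultrafilter contains $D_0^*$ for an uncountable $D_0\subseteq D$, and Lemma 2.2(c) applies.

**Proof of Theorem A(2).** A homeomorphism $h$ induces an order-isomorphism exactly when it carries $\mathcal U(X)$ onto $\mathcal U(Y)$. In that case $h[X^\sigma]=Y^\sigma$ by definition.

If $h$ does not carry $\mathcal U(X)$ into $\mathcal U(Y)$, then Corollary 4.1 and (†) show that $h[X^\sigma]\not\subseteq Y^\sigma$ and that $Y$ has uncountably many isolated points. The same argument applies to $h^{-1}$. ∎

## 5. The complete invariant $T(X)$

**Lemma 5.1.** *For metrizable $X$ we have $\upsilon T(X)=X^*$.*

*Proof.* A compact set consisting of weak P-points is finite. So by Lemma 2.2(b), $T(X)$ meets every non-empty $G_\delta$-subset of $X^*$. By Lemma 2.3, it remains to show that a continuous $g:T(X)\to[0,1]$ has oscillation $0$ at each $p\in S(X)$.

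Let $N$ be a compact neighbourhood of $p$ in $X^*$. Each set $\{q\in N:\operatorname{osc}(g,q)\ge1/n\}$ is a compact subset of $S(X)$, hence finite. Since $p$ is a weak P-point, it has an open neighbourhood $V$ such that the oscillation vanishes on $V\setminus\{p\}$. So $g|(V\cap T(X))$ extends continuously to $V\setminus\{p\}$.

Multiply this extension by a continuous function $X^*\to[0,1]$ that equals $1$ near $p$ and has support in $V$, and extend by zero. The result is a bounded continuous function on $X^*\setminus\{p\}$ that agrees with $g$ near $p$. It extends to $p$ by the definition of $S(X)$. Hence $\operatorname{osc}(g,p)=0$. ∎

**Lemma 5.2.** *If $D$ is a clopen discrete subset of size $\aleph_1$ of a metrizable space $Y$, then $D^*\cap S(Y)\neq\emptyset$.*

*Proof.* We first show that $D^*$ contains $2^{2^{\aleph_1}}$ uniform weak P-points. This is Kunen's argument for OK-points [Ku2], applied to product ultrafilters.

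By [Ku1] there is a countably incomplete $\aleph_2$-good ultrafilter $u$ on $\omega_1$. Goodness means that for every order-reversing map $a:[\omega_1]^{<\omega}\to u$ there is $b:[\omega_1]^{<\omega}\to u$ with $b(s)\subseteq a(s)$ and $b(s\cup t)=b(s)\cap b(t)$.

Identify $D$ with $\omega_1\times\omega_1$, and write $A(i)=\{j:(i,j)\in A\}$. For an ultrafilter $v$ on $\omega_1$, let
$$r=\{A\subseteq D:\{i:A(i)\in v\}\in u\}.$$
Distinct $v$ give distinct $r$, so there are $2^{2^{\aleph_1}}$ such ultrafilters.

Let $(U_n)_{n<\omega}$ be a decreasing sequence in $r$. Choose decreasing $W_n\in u$ with empty intersection such that $U_n(i)\in v$ for $i\in W_n$. Apply goodness to $a(s)=W_{|s|}$ and put $V_\xi=b(\{\xi\})$. For $n\ge1$, any $n$ of the sets $V_\xi$ have intersection inside $W_n$. So each $i$ lies in a finite number $n(i)$ of them, and $i\in W_{n(i)}$ if $n(i)\ge1$. The sets
$$A_\xi=\bigcup_{i\in V_\xi}\{i\}\times U_{n(i)}(i)\qquad(\xi<\omega_1)$$
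belong to $r$ and form a point-finite family. Any $n\geq 1$ of them have intersection inside $U_n$.

A countable set meets only countably many $A_\xi$, so $r$ is uniform. Given $r_n\in D^*\setminus\{r\}$ for $n\geq1$, choose the $U_n$ with $U_n\notin r_n$. Then $r_n$ contains $A_\xi$ for fewer than $n$ indices $\xi$, so some $A_\xi$ belongs to no $r_n$. Thus $r$ is a weak P-point of $D^*$. Since $D^*$ is compact and open in $Y^*$, it is a weak P-point of $Y^*$ with a compact neighbourhood. By (†), $r\notin Y^\sigma$.

It now suffices to show that $Y^*\setminus\{r\}$ fails to be $C^*$-embedded in $Y^*$ for at most $2^{\aleph_1}$ uniform $r\in D^*$.

Write $D$ as an increasing union of countable sets $D_\alpha$, $\alpha<\omega_1$. The set $O=\bigcup_\alpha D_\alpha^*$ is dense in $D^*$ and contains no uniform ultrafilter. There are at most $(2^{\aleph_0})^{\aleph_1}=2^{\aleph_1}$ continuous real functions on $O$.

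For each exceptional $r$, choose a continuous $g_r:Y^*\setminus\{r\}\to[0,1]$ with positive oscillation at $r$. By density, $r$ is the unique point of $D^*$ at which $g_r|O$ has positive oscillation. So $r\mapsto g_r|O$ is injective. ∎

**Proof of Theorem A(3).** If $\mathcal E(X)\cong\mathcal E(Y)$, parts (1) and (2) give a homeomorphism $X^*\to Y^*$ carrying $X^\sigma$ onto $Y^\sigma$. It carries $T(X)$ onto $T(Y)$.

Conversely, by Lemma 5.1 a homeomorphism $T(X)\to T(Y)$ extends to a homeomorphism $h:X^*\to Y^*$, and then $h[S(X)]=S(Y)$. Suppose $h$ does not carry $\mathcal U(X)$ into $\mathcal U(Y)$. Then Corollary 4.1 and Lemma 5.2 give a point of $S(X)\cap X^\sigma$, which is impossible. The same holds for $h^{-1}$. Hence $h$ induces an order-isomorphism. ∎

## 6. The role of the Katowice problem

**Lemma 6.1.** *If $F=\bigoplus_{n<\omega}C_n$, where each $C_n$ is a non-degenerate metric continuum, then $F^*$ is not zero-dimensional.*

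*Proof.* Pick $a_n\ne b_n$ in $C_n$. If $F^*$ were zero-dimensional, some $\varphi\in C(\beta F)$ would be $\{0,1\}$-valued on $F^*$, equal to $0$ on $\{a_n:n<\omega\}^*$ and equal to $1$ on $\{b_n:n<\omega\}^*$. Then $\varphi(a_n)\to0$ and $\varphi(b_n)\to1$. So $\varphi$ takes the value $1/2$ on all but finitely many $C_n$, and hence somewhere on $F^*$, a contradiction. ∎

### Types of points

In this subsection $M$ is separable, metrizable, locally compact and zero-dimensional. We use point types in the style of Flum and Ziegler [FZ]. The idea that finitely many types suffice at each level of a back-and-forth argument also appears in Harris and Montalbán [HM].

Let $t_0$ be constant on $M$. Given $t_k$, let $a_k(x)$ be the set of values $s$ such that every neighbourhood of $x$ contains infinitely many $y$ with $t_k(y)=s$. Put
$$t_{k+1}(x)=(t_k(x),a_k(x)).$$
Call $t_k(x)$ the *$k$-type* of $x$. For each $k$ there are only finitely many $k$-types. Consequently every sufficiently small neighbourhood $V$ of $x$ is *$k$-small*, meaning that all points of $V\setminus\{x\}$ have their $k$-type in $a_k(x)$.

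For compact open $K,K'\subseteq M$, write $K\equiv_kK'$ if each $k$-type occurs either infinitely often in both sets or the same finite number of times in both. The relation $\equiv_{k+1}$ implies $\equiv_k$, and $\equiv_0$ preserves non-emptiness.

**Lemma 6.2.** *Let $K\subseteq M$ be compact and open.*

- *(a) Suppose $P\subseteq M$ is open and every $(k+1)$-type occurring in $K$ occurs infinitely often in $P$. Then $P$ contains a compact open $K'\equiv_kK$.*
- *(b) Suppose $K\equiv_{k+1}K'$ and $K_1,\dots,K_m$ is a clopen partition of $K$. Then $K'$ has a clopen partition $K'_1,\dots,K'_m$ with $K_i\equiv_kK_i'$ for all $i$.*

*Proof.* Call a finite set $F\subseteq K$ a *skeleton* of $K$ if it contains every point of $K$ whose $k$-type occurs only finitely often in $K$, and at least one point of each $(k+1)$-type occurring in $K$. Skeletons exist because there are finitely many types. We use the following criterion.

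> Let $F$ be a skeleton of $K$, let $K'$ be compact and open, and let $e:F\to K'$ be an injection preserving $(k+1)$-types. If the $k$-type of every point of $K'\setminus e[F]$ occurs infinitely often in $K$, then $K\equiv_kK'$.

To verify it, let $s$ be a $k$-type. If $s$ occurs finitely often in $K$, then $e$ is a bijection between the points of type $s$ in $K$ and those in $K'$. Otherwise, by compactness, $s\in a_k(x)$ for some $x\in K$, and we may take $x\in F$. Then $s\in a_k(e(x))$, so $s$ occurs infinitely often in $K'$.

(a) Take a skeleton $F$ and an injection $e:F\to P$ preserving $(k+1)$-types. Let $K'$ be a union of $k$-small compact open neighbourhoods in $P$ of the points of $e[F]$, one for each point. The criterion applies.

(b) Take skeletons $F_i$ of $K_i$ and put $F=\bigcup_iF_i$. Since $K\equiv_{k+1}K'$, there is an injection $e:F\to K'$ preserving $(k+1)$-types. For the same reason, for each $y\in K'$ we can choose $x(y)\in K$ of the same $(k+1)$-type, with $x(y)=e^{-1}(y)$ if $y\in e[F]$ and $x(y)\notin F$ otherwise. Define $i(y)$ by $x(y)\in K_{i(y)}$.

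Choose a $k$-small clopen neighbourhood $V_y\subseteq K'$ of $y$ with $V_y\cap e[F]\subseteq\{y\}$. The $k$-type of every $z\in V_y\setminus e[F_{i(y)}]$ occurs infinitely often in $K_{i(y)}$. Indeed, if $z\neq y$, that type lies in $a_k(y)=a_k(x(y))$. If $z=y$, then $x(y)\in K_{i(y)}\setminus F_{i(y)}$.

Cover $K'$ by finitely many sets $V_{y_j}$, and shrink them to a clopen partition with pieces $P_j\subseteq V_{y_j}$. Put $K_i'=\bigcup\{P_j:i(y_j)=i\}$. A point of $e[F]$ lies in $V_y$ only if it equals $y$, so $e[F_i]\subseteq K_i'$. The criterion gives $K_i\equiv_kK_i'$. ∎

Below, "almost all" means "all but finitely many".

**Lemma 6.3.** *Assume $\mathfrak d=\aleph_1$. Let $K_n,K_n'$ be non-empty compact open subsets of $M$ such that, for every $k$, we have $K_n\equiv_kK_n'$ for almost all $n$. Then $(\bigoplus_nK_n)^*\cong(\bigoplus_nK'_n)^*$.*

*Proof.* Let $B_n$ and $B_n'$ be the clopen algebras of $K_n$ and $K_n'$. They are countable; fix enumerations of them. By Stone duality it suffices to prove that $\prod_nB_n/\mathrm{fin}\cong\prod_nB_n'/\mathrm{fin}$.

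An isomorphism $p$ between finite subalgebras of $B_n$ and $B_n'$ is a *$k$-map* if $a\equiv_kp(a)$ for every atom $a$ of its domain. By Lemma 6.2(b), used once in each direction, a $(k+2)$-map extends to a $k$-map whose domain and range contain prescribed finite sets.

An *approximation* is a sequence $p=(p_n)$ of isomorphisms between finite subalgebras of $B_n$ and $B_n'$ such that, for every $k$, almost all $p_n$ are $k$-maps. The maps between the two-element subalgebras form an approximation. Write $p\le q$ if $q_n$ extends $p_n$ for almost all $n$. We need two facts.

1. *Given $p$ and $f\in\omega^\omega$, there is $q\ge p$ such that, for almost all $n$, the domain and range of $q_n$ contain the first $f(n)$ elements of $B_n$ and $B_n'$.* For almost all $n$, there is a largest $k\le n$ such that $p_n$ is a $(k+2)$-map. Extend $p_n$ to a suitable $k$-map. These values of $k$ tend to infinity.

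2. *Every sequence $p^0\le p^1\le\cdots$ has an upper bound.* Choose $n_0<n_1<\cdots$ such that, for $n\ge n_j$, the map $p_n^j$ is a $j$-map extending $p_n^i$ for all $i<j$. Put $q_n=p_n^j$ for $n_j\le n<n_{j+1}$, and $q_n=p_n^0$ for $n<n_0$.

Let $\{f_\alpha:\alpha<\omega_1\}$ be a dominating family. By recursion, build an increasing chain $(p^\alpha)_{\alpha<\omega_1}$ such that $p^\alpha$ satisfies the conclusion of fact 1 for $f_\alpha$.

For any $(a_n)\in\prod_nB_n$ and all large $\alpha$, the value $p^\alpha_n(a_n)$ is defined for almost all $n$. The class of this sequence modulo finite changes does not depend on $\alpha$. The same holds for the inverse maps. Hence $[(a_n)]\mapsto[(p^\alpha_n(a_n))]$ is an isomorphism. ∎

### Proof of Theorem D

Since $M^*$ is compact, $M$ is locally compact, and hence $\sigma$-compact. By Lemma 6.1, $M$ contains no infinite discrete family of non-degenerate continua. So the complement of some compact set contains no non-degenerate continuum. Remove a relatively compact open neighbourhood of that compact set. The remainder is unchanged, and what is left is locally compact and zero-dimensional. So we may assume that $M$ is zero-dimensional.

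Now $\mathcal P(\omega_1)/\mathrm{fin}$ is isomorphic to the algebra of clopen subsets of $M$ modulo compact sets. Fix an isomorphism, and say that a clopen $N\subseteq M$ *represents* $A\subseteq\omega_1$ if their classes correspond. In that case $N^*\cong A^*$. We use the following observation.

> (‡) Let $A_k\subseteq\omega_1$, $k<\omega$, be pairwise disjoint. They are represented by a discrete family of clopen sets $P_k$ such that every clopen $N\subseteq\bigcup_kP_k$ that meets each $P_k$ in a compact set represents a countable set.

To see this, let $P$ represent $\bigcup_kA_k$, and write $M$ as an increasing union of compact open sets $L_k$. After changing representatives $P_k$ by compact sets, we may assume that they are pairwise disjoint and that $P_k\subseteq P\setminus L_k$. They then form a discrete family. A set $N$ as in (‡) represents a set that is almost contained in $\bigcup_kA_k$ and has finite intersection with each $A_k$.

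*Step 1: $\mathfrak d=\aleph_1$.* This adapts the standard argument for $M=\omega$; see [CDHV]. Apply (‡) to uncountable sets $A_k$, and write $P_k=\bigoplus_jK_{k,j}$ with each $K_{k,j}$ compact and open. Let $N_\alpha$ represent the countable set $[0,\alpha)$. Since $P_k\setminus N_\alpha$ is not compact, we can define
$$f_\alpha(k)=\min\{j:K_{k,j}\not\subseteq N_\alpha\}.$$
For $f\in\omega^\omega$, the set $N=\bigcup_k\bigcup_{j\le f(k)}K_{k,j}$ represents a countable set. So $N\setminus N_\alpha$ is compact for some $\alpha<\omega_1$. Then $f_\alpha(k)>f(k)$ for almost all $k$. Thus the $f_\alpha$ form a dominating family.

*Step 2: a diagonal copy.* For clopen $N$, let $\tau_k(N)$ be the set of $k$-types that occur in $N$ outside every compact set. It is unchanged when $N$ is altered by a compact set, and for fixed $k$ it has only finitely many possible values.

Partition $\omega_1$ into uncountable sets $C_\alpha$, $\alpha<\omega_1$, represented by clopen sets $M_\alpha$. For each $k$, only finitely many $\alpha$ have a value $\tau_k(M_\alpha)$ that is shared by only finitely many indices. So there are $\gamma$ and distinct $\alpha_0,\alpha_1,\dots$ such that
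$$\tau_{k+1}(M_{\alpha_k})=\tau_{k+1}(M_\gamma)\quad\text{for all }k.$$
Apply (‡) to the sets $C_{\alpha_k}$. This gives representatives $P_k$ with $\tau_{k+1}(P_k)=\tau_{k+1}(M_\gamma)$.

Write $M_\gamma=\bigoplus_nK_n$ with each $K_n$ non-empty, compact and open. Since there are finitely many $(k+1)$-types, there are $n_0<n_1<\cdots$ such that, for $n\ge n_k$, every $(k+1)$-type occurring in $K_n$ belongs to $\tau_{k+1}(M_\gamma)$. Each such type occurs infinitely often in $P_k$ outside any compact set. By Lemma 6.2(a), we can therefore choose pairwise disjoint compact open sets
$$K'_n\subseteq P_k,\qquad K_n'\equiv_kK_n\qquad(n_k\le n<n_{k+1}).$$

The set $N'=\bigoplus_{n\ge n_0}K_n'$ is clopen and non-compact. By (‡) it represents a countably infinite set. By Step 1 and Lemma 6.3,
$$\omega^*\cong(N')^*\cong M_\gamma^*\cong C_\gamma^*\cong\omega_1^*.\qquad∎$$

**Proof of the second assertion of Theorem C.** Condition (iii′) always implies (iii). Conversely, suppose $Z\in\mathcal U(X)$ contains an open subset $V$ of $X^*$ with $V\cong\omega_1^*$. Then $V$ is clopen in $Z$, so $V\in\mathcal U(X)$. By Lemma 2.2(d) and Theorem D, $\omega^*\cong\omega_1^*$. ∎

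**Proof of Theorem B.** Under (a), Theorem C describes the image of $\lambda$ purely in terms of the topology of $X^*$. This gives (b). Statement (b) and Theorem A(1) give (c), and (c) implies (d).

Suppose (a) fails. Put
$$W=\omega_1\times[0,1],\qquad X=\omega\oplus W,\qquad Y=\omega_1\oplus W.$$
Both $X$ and $Y$ are locally compact, non-separable and metrizable, and $X^*\cong Y^*$.

A closed neighbourhood in $\beta W$ of a point of $W^*$ contains arcs from infinitely many of the intervals. By Lemma 6.1, no non-empty open subset of $W^*$ is zero-dimensional. So every homeomorphism $h:X^*\to Y^*$ satisfies $\omega_1^*\subseteq h[\omega^*]$. But $\omega^*\in\mathcal U(X)$, while $h[\omega^*]\notin\mathcal U(Y)$ by Lemma 2.2(c). By Theorem A(1), $\mathcal E(X)\not\cong\mathcal E(Y)$. Thus (d) fails. ∎

## 7. The other two problems

**Proposition 7.1.**

- *(a) If $X$ is discrete of size $\aleph_1$, then some automorphism of $\mathcal E_K(X)$ does not extend to an automorphism of $\mathcal E(X)$.*
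- *(b) Let $X=\omega_1$ and $Y=\omega_1\times(\omega+1)$, where $\omega+1$ is a convergent sequence. Then $\mathcal E(X)\not\cong\mathcal E(Y)$, although $\mathcal E_K(X)\cong\mathcal E_K(Y)$ under CH.*

*Proof.* (a) By [K1, Theorem 3.2], $\lambda[\mathcal E_K(X)]$ consists of the non-empty members of $\mathcal U(X)$ that are clopen in $X^*$. These are the sets $A^*$ with $A$ countably infinite.

There are injections $s_\alpha:\alpha\to\omega$, $\alpha<\omega_1$, any two of which agree at almost all points of their common domain [Ku3, proof of Theorem II.5.9]. Let $G_\alpha\subseteq\alpha\times\omega$ be the graph of $s_\alpha$. Write $=^*$ for equality modulo finite sets.

No $G\subseteq\omega_1\times\omega$ satisfies $G\cap(\alpha\times\omega)=^*G_\alpha$ for all $\alpha$. Such a $G$ would meet each row $\omega_1\times\{n\}$ in a finite set, and so would lie in some $\alpha\times\omega$. But $G_{\alpha+\omega}\setminus(\alpha\times\omega)$ is infinite.

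Take $X=\omega_1\times\omega\times2$. Let $\pi_\alpha$ be the permutation that switches the last coordinate exactly over $G_\alpha$. The rule
$$A^*\mapsto\pi_\alpha[A]^*\qquad(A\subseteq\alpha\times\omega\times2)$$
is a well-defined, order-preserving involution of $\lambda[\mathcal E_K(X)]$.

An extension to $\mathcal E(X)$ would be induced by a homeomorphism $h$ of $X^*$, by Theorem A(1). Write $h[(\omega_1\times\omega\times\{0\})^*]=B^*$ with $B\subseteq X$. Since $h$ preserves each $(\alpha\times\omega\times2)^*$, we get
$$B\cap(\alpha\times\omega\times2)=^*\pi_\alpha[\alpha\times\omega\times\{0\}].$$
Then $G=\{(\xi,n):(\xi,n,1)\in B\}$ is a set of the kind just excluded.

(b) Under CH, all zero-dimensional locally compact metrizable spaces of weight $\aleph_1$ have isomorphic posets $\mathcal E_K$ [K1, Theorem 4.4].

The space $X^*$ is an F-space, so its cozero-sets are $C^*$-embedded [GJ, Chapter 14]. The argument with $k/f'$ in Section 4, applied with $C=Y$ and $f=0$, gives a cozero-set of $Y^*$ that is not $C^*$-embedded. So $X^*\not\cong Y^*$, and Theorem A(1) applies. ∎

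**Proposition 7.2.** *Both implications of the conjecture in [K3] are false.*

*Proof.* Let $M$ be locally compact, separable and metrizable, and let $A\subseteq M$ be closed. With the order topology on $[0,\omega_1]$, put
$$B=(\beta M\times\{\omega_1\})\cup(\overline A\times[0,\omega_1]),\qquad X=B\setminus(M^*\times\{\omega_1\}).$$
Then $X$ is open and dense in the compact space $B$, so $X$ is locally compact.

We claim that $B=\beta X$. Let $g$ be bounded and continuous on $X$. The continuous map $\alpha\mapsto g(\cdot,\alpha)$ from $[0,\omega_1)$ to the metric space $C(\overline A)$ is eventually constant. So $g$ extends continuously over $\overline A\times[0,\omega_1]$. It also extends from $M\times\{\omega_1\}$ over $\beta M\times\{\omega_1\}$. The two extensions agree on $A\times\{\omega_1\}$, hence on $\overline A\times\{\omega_1\}$. This proves the claim.

Identify $X^*$ with $M^*$. A zero-set of $B$ containing $(a,\omega_1)$, where $a\in\overline A$, contains $(a,\alpha)$ for all large $\alpha$, so it meets $X$. On the other hand, $M^*\setminus A^*$ is a $G_\delta$-subset of $B$. Therefore $\mathcal U(X)$ consists exactly of the compact $G_\delta$-subsets of $M^*\setminus A^*$, and $\rho X=M^*\setminus A^*$.

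Let $K_1$ and $K_2$ be metrizable compactifications of $\omega$ whose remainders are a point and an arc, respectively. Apply the construction to $M_i=\omega\times K_i$ and $A_i=\omega\times(K_i\setminus\omega)$, obtaining spaces $X_i$.

The closed subsets of $M_i$ that miss $A_i$ are the sets $F\subseteq\omega\times\omega$ with finite vertical sections. They are clopen and discrete, and $M_i^*\setminus A_i^*$ is the union of the open sets $F^*$. So this space is the same for $i=1$ and $i=2$, and $\mathcal U(X_1)\cong\mathcal U(X_2)$.

Every neighbourhood in $\beta M_i$ of a point of $M_i^*$ contains an infinite such $F$. Hence $\operatorname{cl}_{\beta X_i}\rho X_i=M_i^*$. Now $M_1^*$ is zero-dimensional, while $M_2^*$ is not, by Lemma 6.1. This refutes the "only if" implication.

For the "if" implication, compare $X_1$ with $M_1$. We have $\operatorname{cl}_{\beta X_1}\rho X_1=M_1^*=\operatorname{cl}_{\beta M_1}\rho M_1$. The poset $\mathcal U(M_1)$ has the largest element $M_1^*$. The poset $\mathcal U(X_1)$ has no largest element, because its union is a dense proper subset of $M_1^*$ and so is not compact. ∎
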